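\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\No}{{\mathbb{N}_0}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\mathfrak{a}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Xp}{{\mathsf{X}^+}}
\newcommand{\XA}{{\mathsf{X}^+_A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\inv}{^{-1}}
\newcommand{\cross}{C(\X)\rtimes\Z}

\begin{document}

\title[Shift spaces, Boolean relations and $C^*$-algebras]{Shift spaces,
Boolean relations and $C^*$-algebras: short proofs of Carlsen's theorems}
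\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carlsen showed that crossed products of two-sided shift spaces,
$C^*$-algebras of one-sided shift spaces and unitized Exel--Laca algebras
all arise from one construction, based on the Boolean algebra of a partial
action. We give a short proof which works directly with the generators and
uses no uniqueness theorem, groupoid or partial crossed product.

We also prove his theorem that property $(*)$ makes the crossed product of
a two-sided shift a quotient of the algebra of the one-sided shift, and
that under property $(**)$ the kernel is a finite sum of copies of the
compact operators.
\end{abstract}

\maketitle

\section{Introduction}

There are several established ways of passing from a symbolic dynamical
system to a $C^*$-algebra. A two-sided shift space has a crossed product.
A topological Markov chain has a Cuntz--Krieger algebra \cite{CK}, which
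Exel and Laca \cite{EL} defined for arbitrary state spaces. A one-sided
shift space has the algebra of Carlsen \cite{Car08}, a variant of the one
introduced by Matsumoto \cite{Mat}.

In \cite{Car}, Carlsen attached a universal $C^*$-algebra to every partial
action of a group on a set. His main result
\cite[Theorems 7.3--7.5]{Car} is that this construction produces all three
classes, up to adjoining a unit in the Exel--Laca case. The theorem which
motivated his work \cite[Theorem 8.18]{Car} says that for certain shift
spaces the one-sided algebra is an extension of the crossed product by
finitely many copies of the compact operators. The purpose of this paper
is to give simpler proofs of these four theorems, with their original
hypotheses. One auxiliary assertion about linear spans has to be corrected;
see Remark \ref{rem:span}.

The difficult part of the unification is the Exel--Laca case. Carlsen
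treats it by finding a normal form in a Boolean algebra and then running a
long combinatorial induction. He notes that one may instead appeal to the
description of the spectrum of the diagonal in \cite{EL}. The shortest
later argument we know is that of Boava, de Castro, Gon\c{c}alves and van
Wyk \cite[Section 4]{BCGW}, who identify the unital Exel--Laca algebra with
their subshift algebra. There injectivity is supplied by the
gauge-invariant uniqueness theorem for Exel--Laca algebras, which is
proved in \cite{RS} by approximation with algebras of finite graphs. We
replace all of this by Lemma \ref{lem:diag}: compression by a generator
lowers the depth of a diagonal element, and an element which annihilates
every generator is zero. Arguing one level at a time is familiar from
proofs of uniqueness theorems, for example in \cite{Kat}. Here it is only
needed in a commutative algebra, where it takes a few lines.

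Carlsen's proof of the extension theorem rests on past equivalence
relations, an equivariant Boolean homomorphism defined through them, and a
general study of ideals. Brix \cite{Brix} recovered the Sturmian case from
the cover and groupoid of \cite{BC}, and He and Wei \cite{HW} used the
cover to study minimal shifts with finitely many left special elements.
For the partial crossed product picture of the one-sided algebra, see
Dokuchaev and Exel \cite{DE}. We need none of these descriptions. The
quotient map is a pointwise limit of evaluations, and its kernel is read
off from the lemma which also settles the two-sided case. Beyond the
universal properties that define the algebras, only elementary
$C^*$-algebra theory is used. Ideas taken over from earlier proofs are
credited where they occur.

Section \ref{sec:not} fixes notation, and Section \ref{sec:pds} recalls
the partial actions. In Section \ref{sec:alg} we restate Carlsen's
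definition in terms of the free generators. The three identifications are
proved in Section \ref{sec:main}, and the extension theorem in Section
\ref{sec:ext}.

\section{Notation and conventions}\label{sec:not}

Let $\al$ be a non-empty set and $\F$ the free group on $\al$. The set
$\al^*$ of finite words is regarded as a submonoid of $\F$, so the empty
word is the neutral element $e$. The length of a word $u$ is $|u|$. For a
sequence $x$ we write $x_{[k,l[}=x_k\dotsm x_{l-1}$. The left shifts on
$\al^\No$ and $\al^\Z$ are $\sigma$ and $\tau$.

Homomorphisms preserve adjoints, and ideals are closed and two-sided.
Given a family $T=(T_a)_{a\in\al}$ in a unital $C^*$-algebra, we put
$T_e=1$, $T_{a\inv}=T_a^*$, and $T_g=T_{b_1}\dotsm T_{b_k}$ if $g\in\F$
has reduced form $b_1\dotsm b_k$. When the family is clear from the
context, we write $P_a=T_aT_a^*$ and $Q_a=T_a^*T_a$.

The unital $*$-algebra generated by a family of characteristic functions
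on a set is a directed union of finite-dimensional $C^*$-algebras, each
spanned by the atoms of a finite Boolean algebra. Its homomorphisms into
$C^*$-algebras are therefore contractive and extend to its uniform
closure. The unital ones correspond exactly to the Boolean homomorphisms
from the Boolean algebra generated by the sets to commuting projections.

\section{Partial actions from symbolic dynamics}\label{sec:pds}

Let $Y$ be a non-empty set of one of the following two kinds.
\begin{itemize}
\item $Y=\Xp\subseteq\al^\No$ with $\sigma(\Xp)\subseteq\Xp$. Then
$\theta_a$ is the bijection $y\mapsto ay$ from
$\{y\in\Xp\mid ay\in\Xp\}$ onto $\{x\in\Xp\mid x_0=a\}$.
\item $Y=\X\subseteq\al^\Z$ with $\tau(\X)=\X$. Then $\theta_a$ is the
restriction of $\tau\inv$ which maps $\{z\in\X\mid z_{-1}=a\}$ onto
$\{z\in\X\mid z_0=a\}$.
\end{itemize}
We call $Y$ a \emph{shift space} if in addition $\al$ is finite and $Y$ is
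closed.

Put $\theta_{a\inv}=\theta_a\inv$. For $g\in\F$ with reduced form
$b_1\dotsm b_k$, let $\theta_g=\theta_{b_1}\circ\dotsb\circ\theta_{b_k}$
on its largest domain, and let $D_g$ be its range. Cancelling a pair of
inverse maps can only enlarge a domain, so $\theta_{gh}$ extends
$\theta_g\circ\theta_h$. Applying this to the pairs $(g,h)$ and
$(g\inv,gh)$ gives $\theta_g(D_h)=D_g\cap D_{gh}$, where a partial map is
applied to the part of a set lying in its domain. Thus $\theta$ is a
partial action.

Let $\DD_Y\subseteq\ell^\infty(Y)$ be the $C^*$-algebra generated by the
functions $1_{D_g}$. Let $\alpha_g(f)$ be $f\circ\theta_g\inv$ on $D_g$
and zero elsewhere. Since
\begin{equation}\label{eq:alpha}
\alpha_g(1_{D_h})=1_{D_g}1_{D_{gh}},
\end{equation}
$\alpha_g$ is an endomorphism of $\DD_Y$.

The sets $D_a$, $a\in\al$, partition $Y$. Hence $D_g$ is empty if the
reduced form of $g$ contains $a\inv b$ with $a,b\in\al$. The remaining
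elements have reduced form $vu\inv$ with $u,v\in\al^*$.

In the one-sided case, such an element acts by $uy\mapsto vy$. For all
$u,v\in\al^*$ put
\begin{equation}\label{eq:C}
C(u,v)=\{vy\in\Xp\mid uy\in\Xp\}=\theta_v(D_{u\inv})=D_v\cap D_{vu\inv}.
\end{equation}
If $vu\inv$ is reduced, then $D_{vu\inv}=C(u,v)$. So $\DD_\Xp$ is also the
$C^*$-algebra generated by the functions $1_{C(u,v)}$.

In the two-sided case the corresponding sets are
\begin{equation}\label{eq:Z}
Z(u,v)=\theta_v(D_{u\inv})
=\{z\in\X\mid z_{[0,|v|[}=v,\ z_{[|v|-|u|,|v|[}=u\}.
\end{equation}
If $\X$ is a shift space, then all $D_g$ are clopen, and the sets
$D_v=Z(e,v)$ and $D_{u\inv}=Z(u,e)$ separate points. Hence
$\DD_\X=C(\X)$ by the Stone--Weierstrass theorem.

\section{The $C^*$-algebra of a partial action}\label{sec:alg}

\begin{definition}[{\cite[Definition 4.1]{Car}}]\label{def:alg}
$C^*(Y,\theta,\F)$ is the universal $C^*$-algebra generated by partial
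isometries $(s_g)_{g\in\F}$ with commuting range projections such that
\[
s_e=1,\qquad s_{g\inv}=s_g^*,\qquad s_gs_h=s_gs_g^*s_{gh},
\]
and such that $D_g\mapsto s_gs_g^*$ extends to a Boolean homomorphism on
the Boolean algebra generated by the sets $D_g$.
\end{definition}

The relations are polynomial identities and the generators have norm at
most one, so this algebra exists. We will work with the last relation
alone.

\begin{definition}
A family $T=(T_a)_{a\in\al}$ in a unital $C^*$-algebra $B$ is a
\emph{$Y$-family} if there is a homomorphism $\phi_T:\DD_Y\to B$ with
$\phi_T(1_{D_g})=T_gT_g^*$ for all $g\in\F$.
\end{definition}

The following lemma is routine. Its ingredients can be found in
\cite[Section 3]{EL} and \cite[Sections 4, 6 and 7]{Car}.

\begin{lemma}\label{lem:fam}
Every $Y$-family $T$ satisfies
\begin{gather}
T_gT_h=T_gT_g^*T_{gh}=T_{gh}T_h^*T_h,\label{eq:prod}\\
T_g\phi_T(f)T_g^*=\phi_T(\alpha_g(f))\label{eq:cov}
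\end{gather}
for $g,h\in\F$ and $f\in\DD_Y$. Moreover, $C^*(Y,\theta,\F)$ is the
universal unital $C^*$-algebra generated by a $Y$-family
$s=(s_a)_{a\in\al}$, the element $s_g$ is the product along the reduced
form of $g$, and $\phi_s$ is injective.
\end{lemma}

\begin{proof}
The $T_g$ are partial isometries whose range and source projections all
commute. Write $g=g'k$, $h=k\inv h'$ and $gh=g'h'$ without cancellation.
Then
\[
T_gT_h=T_{g'}(T_{g'}^*T_{g'})(T_kT_k^*)T_{h'}
=T_{g'}(T_kT_k^*)(T_{g'}^*T_{g'})T_{h'}=T_gT_g^*T_{gh}.
\]
Taking adjoints gives the other half of \eqref{eq:prod}. Both sides of
\eqref{eq:cov} are homomorphisms in $f$, because $T_g^*T_g$ commutes with
the range of $\phi_T$. They agree on each $1_{D_h}$ by \eqref{eq:prod} and
\eqref{eq:alpha}.

Thus $(T_g)_{g\in\F}$ satisfies the relations of Definition \ref{def:alg}.
Conversely, if $b\in\al\cup\al\inv$ and $bg$ involves no cancellation,
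then $D_{bg}\subseteq D_b$, so $s_bs_g=s_bs_b^*s_{bg}=s_{bg}$. Hence $s_g$
is the stated product and $s$ is a $Y$-family.

Finally, define $L_a$ on $\ell^2(Y)$ by
$L_a\delta_y=\delta_{\theta_a(y)}$ for $y\in D_{a\inv}$, and
$L_a\delta_y=0$ otherwise. Then $L_gL_g^*$ is multiplication by $1_{D_g}$.
So $L$ is a $Y$-family with $\phi_L$ injective, and $\phi_L$ factors
through $\phi_s$.
\end{proof}

\section{The algebras of symbolic dynamical systems}\label{sec:main}

\subsection{Two-sided shift spaces and crossed products}

Let $\X$ be a two-sided shift space. The crossed product $\cross$ is the
universal $C^*$-algebra generated by a unital copy of $C(\X)$ and a
unitary $U$ with $UfU^*=f\circ\tau$. Put
\[
R_a=1_{\{z\in\X\mid z_0=a\}}U.
\]
Then $R_afR_a^*=\alpha_a(f)$ and $R_a^*fR_a=\alpha_{a\inv}(f)$ for
$f\in C(\X)$. Iterating from $f=1$ gives $R_gR_g^*=1_{D_g}$, so $R$ is an
$\X$-family. It generates $\cross$, since $\sum_aR_a=U$.

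Let $\pi(z)=(z_n)_{n\ge0}$. The one-sided shift space corresponding to
$\X$ is $\pi(\X)$. The next lemma will be used once for $\X$ and once for
$\pi(\X)$.

\begin{lemma}\label{lem:unitary}
Let $Y$ be $\X$ or $\pi(\X)$, and let $T$ be a $Y$-family in $B$ with
$T_aT_b^*=0$ for $a\ne b$. Then there is a homomorphism $\cross\to B$
which sends $R_a$ to $T_a$ for every $a\in\al$.
\end{lemma}

\begin{proof}
The sets $D_a$ partition $Y$, the sets $D_{a\inv}$ cover $Y$, and
$Q_aQ_b=0$ for $a\ne b$. Hence $\sum_aP_a=1=\sum_aQ_a$. It follows that
$V=\sum_aT_a$ is unitary and $T_a=P_aV$.

An element $d$ of the commutative algebra $\phi_T(\DD_Y)$ commutes with
the $Q_a$, so $VdV^*=\sum_aT_adT_a^*$, which lies in $\phi_T(\DD_Y)$ by
\eqref{eq:cov}. Thus $V^nP_aV^{-n}$ commutes with $P_b$ for $n\ge0$.
Conjugating by powers of $V$, we see that all the projections
$V^nP_aV^{-n}$, $n\in\Z$, commute. For each $n$ they sum to $1$, so they
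define a unital homomorphism $\psi:C(\al^\Z)\to B$ with
\[
\psi(1_{\{z_n=a\}})=V^nP_aV^{-n},\qquad V\psi(f)V^*=\psi(f\circ\tau).
\]
For a word $w=w_0\dotsm w_{k-1}$ we get
\[
\psi(1_{\{z_{[0,k[}=w\}})=P_{w_0}V\dotsm P_{w_{k-1}}V\,V^{-k}=T_wV^{-k}.
\]
If $w$ does not occur in $\X$, then $D_w=\emptyset$ and this is zero. The
translates of these cylinders cover $\al^\Z\setminus\X$, so $\psi$ factors
through $C(\X)$. Together with $U\mapsto V$, it gives the required
homomorphism.
\end{proof}

\begin{theorem}[{\cite[Theorem 7.3]{Car}}]\label{thm:two}
For every two-sided shift space $\X$, we have
$\cross\cong C^*(\X,\theta,\F)$.

More precisely, the functions $1_{D_g}$ generate $C(\X)$, and an
isomorphism is given by $1_{D_g}\mapsto s_gs_g^*$ and
$U\mapsto\sum_as_a$.
\end{theorem}

\begin{proof}
Lemma \ref{lem:fam} gives a homomorphism with $s_a\mapsto R_a$. The sets
$D_{a\inv}$ are disjoint, so $s_as_b^*=0$ for $a\ne b$, and Lemma
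\ref{lem:unitary} gives a homomorphism with $R_a\mapsto s_a$. These are
inverse to each other, and the formulas follow from $1_{D_g}=R_gR_g^*$ and
$U=\sum_aR_a$.
\end{proof}

\subsection{One-sided shift spaces}

Let $\Xp$ be a one-sided shift space. As in \cite{Car}, $\OO_\Xp$ is the
universal unital $C^*$-algebra generated by partial isometries
$(S_a)_{a\in\al}$ for which there is a homomorphism $\eta$ on $\DD_\Xp$
with
\begin{equation}\label{eq:eta}
\eta(1_{C(u,v)})=S_vS_u^*S_uS_v^*\qquad(u,v\in\al^*).
\end{equation}

\begin{theorem}[{\cite[Theorem 7.4]{Car}}]\label{thm:one}
For every one-sided shift space $\Xp$, we have
$\OO_\Xp\cong C^*(\Xp,\theta,\F)$.

More precisely, the functions $1_{D_g}$ generate the same $C^*$-algebra as
the functions $1_{C(u,v)}$, and there is an isomorphism with
$S_a\mapsto s_a$ and $\eta(1_{D_g})\mapsto s_gs_g^*$.
\end{theorem}

\begin{proof}
The assertion about functions was shown in Section \ref{sec:pds}. Every
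$\Xp$-family satisfies \eqref{eq:eta}, by \eqref{eq:C} and \eqref{eq:cov}.
Conversely, \eqref{eq:eta} makes the projections $S_aS_a^*$ orthogonal, so
$S_a^*S_b=0$ for $a\ne b$. Hence $S_g$ and $1_{D_g}$ both vanish unless
$g$ has reduced form $vu\inv$, and in that case
\[
S_gS_g^*=S_vS_u^*S_uS_v^*=\eta(1_{C(u,v)})=\eta(1_{D_g}).
\]
So $S$ is an $\Xp$-family with $\phi_S=\eta$, and the two algebras have
the same universal property.
\end{proof}

\begin{remark}\label{rem:span}
The statements in \cite{Car} say that the closed \emph{linear span} of the
$1_{D_g}$ is $C(\X)$, respectively $\DD_\Xp$. This must be read as the
generated $C^*$-algebra, since it is false in general for the span.

In the full shift $\{0,1\}^\Z$, each $1_{D_g}$ depends only on the
negative or only on the non-negative coordinates. Let $z^{ab}$ have
$z_{-1}=a$, $z_0=b$ and zeros elsewhere. The functional
$f\mapsto\sum_{a,b}(-1)^{a+b}f(z^{ab})$ annihilates every $1_{D_g}$, but
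not $1_{\{z_{-1}=z_0=0\}}$.

For a one-sided example, take $\al=\{0,1,2,3,4,a,b\}$ and forbid the words
$a0^n3$, $a0^n4$, $b0^n2$ and $b0^n4$ for $n\ge0$. Put
$\chi_j(f)=\lim_nf(0^nj0^\infty)$. On $1_{C(u,v)}$ the vector
$(\chi_1,\chi_2,\chi_3,\chi_4)$ is constant, or $(1,1,0,0)$, or
$(1,0,1,0)$. So $\chi_1-\chi_2-\chi_3+\chi_4$ annihilates every $1_{D_g}$,
while it takes the value $1$ on $1_{C(a,e)}1_{C(b,e)}$.
\end{remark}

\subsection{Cuntz--Krieger algebras of arbitrary matrices}

Now let $\al$ have any cardinality, and let $A=(A(i,j))_{i,j\in\al}$ be a
$\{0,1\}$-matrix without zero rows. For finite sets $M,N\subseteq\al$ put
\[
A(M,N,j)=\prod_{i\in M}A(i,j)\prod_{i\in N}(1-A(i,j)).
\]
Let $\UU_A$ be the universal unital $C^*$-algebra generated by partial
isometries $(S_i)_{i\in\al}$ such that
\begin{equation}\label{eq:tck}
Q_iQ_j=Q_jQ_i,\qquad S_i^*S_j=0\ \ (i\ne j),\qquad Q_iS_j=A(i,j)S_j,
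\end{equation}
and such that, whenever $A(M,N,\cdot)$ has finite support,
\begin{equation}\label{eq:el}
\prod_{i\in M}Q_i\prod_{i\in N}(1-Q_i)=\sum_jA(M,N,j)P_j.
\end{equation}
The Exel--Laca algebra $\OO_A$ is the $C^*$-subalgebra generated by the
$S_i$ \cite{EL}. Its unitization $\widetilde{\OO}_A$ is understood to be
$\OO_A$ if $\OO_A$ is unital.

Let $\XA$ be the set of $x\in\al^\No$ with $A(x_n,x_{n+1})=1$ for all $n$.
The sets $D_j$ partition $\XA$, and $D_{i\inv}$ is the union of those
$D_j$ with $A(i,j)=1$. Hence every $\XA$-family satisfies \eqref{eq:tck}
and \eqref{eq:el}. In particular there is a representation $\lambda$ of
$\UU_A$ on $\ell^2(\XA)$ with $\lambda(S_i)=L_i$, where $L$ is the family
from the proof of Lemma \ref{lem:fam}. Since $A$ has no zero row, every
$L_i$ is non-zero.

Let $\EE_0$ be the unital $*$-algebra generated by the $Q_i$, and put
\[
\EE_{n+1}=\EE_0+\sum_iS_i\EE_nS_i^*,\qquad \EE=\bigcup_n\EE_n.
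\]
All sums are finite, and no closures are taken.

\begin{lemma}\label{lem:diag}
\leavevmode
\begin{enumerate}
\item $\EE$ is a commutative $*$-algebra containing every $S_gS_g^*$.
\item If $d\in\EE$ and $dS_j=0$ for all $j$, then $d=0$.
\item $\lambda$ is injective on $\EE$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in\EE_0$, let $q(j)$ be the scalar obtained by substituting
$A(i,j)$ for each $Q_i$. By \eqref{eq:tck}, $qS_j=q(j)S_j$ and
$S_j^*q=q(j)S_j^*$. Since $S_j\ne0$, the scalar depends only on $q$ and
$j$.

(1) The spaces $\EE_n$ increase. If $\EE_n$ is a commutative $*$-algebra,
then so is $\EE_{n+1}$, because for $q\in\EE_0$ and $c,c'\in\EE_n$ we have
\[
q\,S_icS_i^*=q(i)S_icS_i^*=S_icS_i^*\,q,\qquad
S_icS_i^*\,S_jc'S_j^*=\delta_{ij}S_icc'S_i^*.
\]
Write $d\in\EE_{n+1}$ as $d=q+\sum_{i\in F}S_ic_iS_i^*$ with $F$ finite,
$q\in\EE_0$ and $c_i\in\EE_n$, and put $c_j=0$ for $j\notin F$. Then
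\begin{equation}\label{eq:down}
dS_j=S_j\bigl(q(j)1+c_j\bigr),\qquad\text{so}\qquad S_j^*dS_j\in\EE_n.
\end{equation}
Thus $\EE$ contains $1$ and is invariant under $d\mapsto S_jdS_j^*$ and
$d\mapsto S_j^*dS_j$. It therefore contains every $S_gS_g^*$.

(2) Write $d$ as above. By \eqref{eq:down}, $q(j)=0$ for $j\notin F$. For
some finite $H\subseteq\al$, the element $q$ is a linear combination of
the projections
\[
q_M=\prod_{i\in M}Q_i\prod_{i\in H\setminus M}(1-Q_i),\qquad M\subseteq H.
\]
The functions $q_M(\cdot)=A(M,H\setminus M,\cdot)$ have disjoint supports,
so each one occurring with a non-zero coefficient is supported in $F$. By
\eqref{eq:el}, the corresponding $q_M$ lie under $\sum_{j\in F}P_j$. Hence
$d=d\sum_{j\in F}P_j=0$.

(3) Let $d\in\EE_n$ with $\lambda(d)=0$. We use induction on $n$. If
$n=0$, then $d(j)L_j=0$, so $dS_j=d(j)S_j=0$ for all $j$. If $n>0$, then
$S_j^*dS_j\in\EE_{n-1}\cap\ker\lambda=\{0\}$, so \eqref{eq:down} gives
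$dS_j=S_jS_j^*dS_j=0$ for all $j$. In both cases $d=0$ by (2).
\end{proof}

\begin{theorem}[{\cite[Theorem 7.5]{Car}}]\label{thm:CK}
For every $\{0,1\}$-matrix $A$ without zero rows, over any index set, we
have $C^*(\XA,\theta,\F)\cong\widetilde{\OO}_A$.

More precisely, $C^*(\XA,\theta,\F)$ is generated by $1$ and the $s_i$,
and there is a unital isomorphism with $s_i\mapsto S_i$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:diag}, $\lambda$ maps the $*$-algebra generated by the
$S_gS_g^*$ isomorphically onto the $*$-algebra generated by the
multiplication operators $1_{D_g}$. The inverse extends to $\DD_\XA$, so
$S$ is an $\XA$-family. As every $\XA$-family satisfies \eqref{eq:tck} and
\eqref{eq:el}, Lemma \ref{lem:fam} identifies $C^*(\XA,\theta,\F)$ with
$\UU_A=\OO_A+\mathbb{C}1$.

It remains to check that if $\OO_A$ has a unit $p$, then $p=1$. For finite
$F\subseteq\al$, the projections
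\[
p_F=1-\prod_{i\in F}(1-P_i)(1-Q_i)\in\EE\cap\OO_A
\]
form an approximate unit of $\OO_A$. So the projection $p-p_F$ has norm
less than one for some $F$, and then $p=p_F$. Now $1-p$ lies in $\EE$ and
annihilates every $S_j$, so it is zero by Lemma \ref{lem:diag}(2).
\end{proof}

\section{From the one-sided to the two-sided algebra}\label{sec:ext}

In this section $\X$ is a two-sided shift space and $\Xp=\pi(\X)$. The
symbols $D_g$, $\theta_g$ and $\alpha_g$ refer to $\Xp$. A point $z\in\X$
is \emph{left special} if some $z'\in\X$ has $\pi(z')=\pi(z)$ and
$z'_{-1}\ne z_{-1}$. The image under $\pi$ of the set of left special
points is
\[
\Lambda=\bigcup_{a\ne b}D_{a\inv}\cap D_{b\inv}.
\]
Points $z,z'\in\X$ are \emph{right shift tail equivalent} if
$\sigma^k(\pi(z))=\sigma^l(\pi(z'))$ for some $k,l\ge0$, that is, if
$\pi(z)$ and $\pi(z')$ lie in the same orbit of $\theta$. Let $n_\X$ be
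the number of equivalence classes which contain a left special point.
Equivalently, $n_\X$ is the number of orbits which meet $\Lambda$.

\begin{definition}[\cite{CE,Car}]
$\X$ has \emph{property $(*)$} if for each word $u$ occurring in $\X$
there is a $y\in\Xp$ such that $u$ is the only word of length $|u|$ with
$uy\in\Xp$. It has \emph{property $(**)$} if, in addition, there are only
finitely many left special points and none of them is periodic.
\end{definition}

\begin{theorem}[{\cite[Theorem 8.18]{Car}}]\label{thm:ext}
If $\X$ has property $(*)$, then there are surjective homomorphisms
$\kappa:\DD_\Xp\to C(\X)$ and $\rho:\OO_\Xp\to\cross$ such that
$\rho(\eta(f))=\kappa(f)$ for $f\in\DD_\Xp$,
$\rho(S_a)=1_{\{z_0=a\}}U$ for $a\in\al$, and
\begin{equation}\label{eq:kappa}
\kappa(1_{C(u,v)})=
\begin{cases}
1_{\{z\mid z_{[0,|v|[}=v\}}&\text{if $u$ is a suffix of $v$},\\
1_{\{z\mid z_{[|v|-|u|,|v|[}=u\}}&\text{if $v$ is a suffix of $u$},\\
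0&\text{otherwise.}
\end{cases}
\end{equation}

If $\X$ has property $(**)$, then $\ker\rho\cong\K^{n_\X}$, where $\K$ is
the algebra of compact operators on a separable infinite-dimensional
Hilbert space.
\end{theorem}

The points $x^n(z)$ in the proof below are the witnesses used in the
definition of Carlsen's Boolean homomorphism, and they reappear in
\cite[Section 4]{Brix}. Taking a limit along them makes the homomorphism
property automatic. In the last step, the aperiodicity argument is that of
\cite[Lemma 8.16]{Car}, and the matrix units are Carlsen's, written in
factored form.

\begin{proof}
\emph{The maps.} Given $z\in\X$ and $n\ge1$, apply $(*)$ to the word
$z_{[-n,n[}$ to obtain $y\in\Xp$, and put $x^n(z)=z_{[0,n[}y\in\Xp$. Every
point of $\Xp$ can be extended to the left. So a word $w$ of length at
most $2n$ satisfies $wy\in\Xp$ exactly when it is a suffix of
$z_{[-n,n[}$. For $|u|,|v|\le n$ it follows that
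\[
x^n(z)\in C(u,v)\iff v=z_{[0,|v|[}\text{ and }uz_{[|v|,n[}y\in\Xp
\iff z\in Z(u,v).
\]
Hence the limit
\[
\kappa(f)(z)=\lim_{n\to\infty}f(x^n(z))
\]
exists for the generators of $\DD_\Xp$, and therefore for all
$f\in\DD_\Xp$. It defines a homomorphism into $\ell^\infty(\X)$ with
$\kappa(1_{C(u,v)})=1_{Z(u,v)}$. This is \eqref{eq:kappa}, and it shows
that the range of $\kappa$ is $C(\X)$.

Since $R$ is an $\X$-family, \eqref{eq:Z} and \eqref{eq:cov} give
$R_vR_u^*R_uR_v^*=1_{Z(u,v)}=\kappa(1_{C(u,v)})$. The universal property
of $\OO_\Xp$ now yields $\rho$ with $\rho(S_a)=R_a$ and
$\rho\circ\eta=\kappa$. It is surjective because $R$ generates $\cross$.

\emph{The kernel.} Let $\JJ$ be the ideal generated by $\eta(1_\Lambda)$,
or equivalently by the projections $Q_aQ_b$ with $a\ne b$. These are
annihilated by $\rho$, since $Z(a,e)\cap Z(b,e)=\emptyset$. So
$\JJ\subseteq\ker\rho$. On the other hand,
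$S_aS_b^*=S_aQ_aQ_bS_b^*\in\JJ$ for $a\ne b$. Lemma \ref{lem:unitary}
therefore gives a homomorphism $\cross\to\OO_\Xp/\JJ$ with
$R_a\mapsto S_a+\JJ$. Its composite with $\rho$ is the quotient map, so
$\ker\rho=\JJ$.

\emph{Property $(**)$.} The set $\Lambda$ is now finite, and we claim that
none of its points is eventually periodic. Otherwise some left special $z$
agrees at all large indices with a periodic sequence $z'$. Every word of
$z'$ occurs in $z$, so $z'\in\X$. Also $z'\ne z$, since $z$ is not
periodic. If $m$ is the last index at which they differ, then
$\tau^{m+1}(z')$ is periodic and left special, a contradiction.

Let $\Omega_1,\dotsc,\Omega_{n_\X}$ be the orbits which meet $\Lambda$,
and choose $\xi_j\in\Omega_j\cap\Lambda$. As $\xi_j$ is not eventually
periodic, $\Omega_j$ is countably infinite. Moreover, no $g\ne e$ fixes
$\xi_j$: an equality $\xi_j=uy=vy$ with $u\ne v$ would force $|u|\ne|v|$
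and $\sigma^{|u|}(\xi_j)=\sigma^{|v|}(\xi_j)$. For a long enough prefix
$v$ of $\xi_j$ we have $\{\xi_j\}=\Lambda\cap D_v$, so
$p_j=\eta(1_{\{\xi_j\}})$ is a well-defined projection in $\JJ$.

For $x\in\Omega_j$, let $g$ be the unique element with
$\theta_g(\xi_j)=x$, and put $t_x=S_gp_j\in\JJ$. By Theorem \ref{thm:one}
and Lemma \ref{lem:fam},
\[
t_x^*t_x=p_j,\qquad t_xt_x^*=\eta(1_{\{x\}})\ne0.
\]
The $t_x$ thus have mutually orthogonal ranges. So the elements
$t_xt_y^*$, with $x$ and $y$ in the same $\Omega_j$, are non-zero matrix
units, and their closed span $\mathcal{I}\subseteq\JJ$ is isomorphic to
$\K^{n_\X}$.

For $h\in\F$, \eqref{eq:prod} gives $S_ht_x=S_{hg}p_j$. This is $t_{x'}$
with $x'=\theta_{hg}(\xi_j)$ if that point is defined, and it is zero
otherwise. Hence $\mathcal{I}$ is a self-adjoint closed left ideal, and so
an ideal. It contains $\sum_{x\in\Lambda}t_xt_x^*=\eta(1_\Lambda)$, and
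therefore $\mathcal{I}=\JJ=\ker\rho$.
\end{proof}

\end{document}
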